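# Sharp mass and radius limits for hybrid stars with a hadron–quark crossover

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how massive and how large a static hybrid star can be when given hadronic and quark equations of state (EOSs) are joined by an arbitrary causal, stable and thermodynamically consistent interpolation. Every such star is matched in mass, and matched or exceeded in radius, by a star from an explicit one-parameter family of EOSs. The resulting limits are sharp, also for smooth crossovers. The proof is analytic and includes a comparison theorem for any two ordered EOSs in general relativity. We find exactly when the quark EOS prevents the Rhoades–Ruffini mass from being reached, and show that the usual "maximally stiff" interpolation then need not give the heaviest star.

## I. Introduction

The structure of a compact star follows from its EOS through the Tolman–Oppenheimer–Volkoff (TOV) equations. The EOS is best understood at low and at very high density, while two-solar-mass pulsars [1] probe the region in between. This region is often described by a crossover from hadronic to quark matter. Masuda, Hatsuda and Takatsuka [2] obtained two solar masses in this way, provided that the quark matter is stiff. Zhao *et al.* [3] interpolated in the $P$–$\mu$ plane and reached $2.35M_\odot$ with a soft quark EOS based on Dyson–Schwinger equations (DSEs). These studies, and later ones such as Ref. [4], depend on a chosen interpolating function.

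Two lines of work avoid this choice. Rhoades and Ruffini [5] argued that the mass is largest when the known low-density EOS is continued with sound speed $c_s=1$. For matching at twice saturation density this gives $2.9M_\odot$ [6]. Hartle [7] noted that their argument was incomplete. Sun and Lattimer [8] have recently treated the mass and radius by Pontryagin's principle, finding the sign of the switching function by numerical integration. They examine consistency with quark matter after the optimization.

The second line keeps the high-density condition from the start. Komoltsev and Kurkela [9] described the thermodynamic region allowed between two known end points. Its consequences for stars have been studied with limiting EOSs and random ensembles [10, 11]. To our knowledge, the EOSs that maximize the mass and radius under both end conditions have not been determined. The difficulty is that the integral $\int n\,d\mu$ is fixed, so stiffening in one place must be paid for by softening in another.

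Our aim is to solve this problem for arbitrary hadronic and quark EOSs. We prove that the extremal interpolations consist of at most two segments of maximal sound speed and two density jumps, with one free parameter.

Section II describes the interpolations. Section III proves the comparison theorem. Section IV proves the main result, and Sec. V applies it to massive hybrid stars. Section VI contains a short discussion.

## II. The crossover EOSs in the $P$–$\mu$ plane

We set $G=c=1$. An EOS is a convex function $P(\mu)$ of the baryon chemical potential $\mu\ge\mu_0>0$, with $P(\mu_0)=0$ and
$$n=dP/d\mu,\qquad \epsilon=\mu n-P .$$
Thus $\epsilon$ is a nondecreasing function of $P$, and jumps are allowed. We assume a positive surface density $\epsilon_0$, which may be as small as that of iron.

Fix a limit $v\in(0,1]$ on the sound speed, where $v=1$ expresses causality, and put
$$s=\mu^\gamma,\qquad \gamma=1+v^{-2}.$$
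Since $c_s^2=d\ln\mu/d\ln n$ and $dP/ds=n/(\gamma\mu^{\gamma-1})$, the condition $0\le c_s\le v$ means that $P$ is convex in $s$. Straight segments have $c_s=v$, and corners are first-order transitions.

Let the hadronic EOS be given for $s_0\le s\le s_H$ and the quark EOS for $s\ge s_Q$. Denote their end pressures by $P_H,P_Q$, their end slopes by $\sigma_H,\sigma_Q$, and their end tangents by $\ell_H(s),\ell_Q(s)$. The class $\mathcal C$ consists of all continuous EOSs that join them with a slope that is nondecreasing and lies in $[\sigma_H,\sigma_Q]$. We assume
$$\sigma_H<\bar\sigma\equiv\frac{P_Q-P_H}{s_Q-s_H}<\sigma_Q .\tag{1}$$
This is the strict form of the condition of Ref. [9]. If it fails, $\mathcal C$ has at most one member.

The tangents meet at a point $(s_t,P_t)$ inside the window $[s_H,s_Q]$. In this window the members of $\mathcal C$ are exactly
$$P(s)=\ell_H(s)+(\sigma_Q-\sigma_H)\int (s-s')_+\,d\nu(s'),\tag{2}$$
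where $\nu$ is a probability measure on $[s_H,s_Q]$ with mean $s_t$. Hence $\mathcal C$ is convex, and it is compact under weak convergence of $\nu$. This convergence implies convergence of $\epsilon(P)$ at its continuity points.

Measures with smooth positive densities are dense. They give *smooth crossovers*, for which $n$ is continuous at both ends and $0<c_s<v$ inside the window.

The extremal family will be
$$P_\sigma(s)=\max\{P_H+\sigma(s-s_H),\ \ell_Q(s)\},\qquad \sigma_H\le\sigma\le\bar\sigma ,\tag{3}$$
inside the window. The density jumps at $s_H$ by an amount set by $\sigma$, and jumps again where the two lines meet. The member $\sigma=\sigma_H$ has no first jump and is the usual maximally stiff interpolation.

EOSs of this shape are not new. Piecewise causal EOSs delimit the region of Ref. [9], and a jump followed by $c_s=1$ was used in Ref. [11] to bound radius differences numerically. What we prove is the extremality of the family (3).

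## III. The stiffness of the EOS and the structure of compact stars

### A. Regular solutions

With
$$u=m/r,\quad y=\sqrt{1-2u},\quad p=4\pi r^2P,\quad e=4\pi r^2\epsilon ,$$
the TOV equations read
$$\frac{dm}{dr}=e,\qquad \frac{dP}{dr}=-\frac{(\epsilon+P)(u+p)}{ry^2}.\tag{4}$$
A star is a solution with $m(0)=0$, finite central pressure $P_c$, and $P(R)=0$. Its mass is $M=m(R)$, and $M_{\max}$ is the supremum of $M$ over $P_c$.

Since $\epsilon$ does not increase outward, $e\le3u$. For smooth EOSs, stars exist and obey Buchdahl's inequality $u\le4/9$ at every radius [12]. It follows that
$$R^2\le\frac1{3\pi\epsilon_0},\qquad -\frac{dP}{dr}\ge\frac{4\pi}{3}\epsilon_0^2\,r .\tag{5}$$

Density jumps require some care at the center. Following Lindblom [13], we use $t=\ln(\mu_c/\mu)\in[0,T]$ as the independent variable:
$$\dot r=\frac{ry^2}{u+p},\qquad \dot m=\frac{4\pi\epsilon\,(r-2m)}{m/r^3+4\pi P}.\tag{6}$$
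Here $\epsilon$ and $P$ are prescribed bounded functions of $t$, so the usual uniqueness and dependence theorems apply for $t>0$. The variables $X=(\xi,\eta)=(r^2/t,\ m/r^3)$ satisfy
$$t\dot\xi=-\xi+\frac{2y^2}{\eta+4\pi P},\qquad t\dot\eta=\frac{(4\pi\epsilon-3\eta)y^2}{\xi(\eta+4\pi P)},\qquad y^2=1-2\xi\eta t.\tag{7}$$

Let $\epsilon_c$ be the limit of $\epsilon$ as $P\uparrow P_c$. We have $\epsilon(t)\le3\eta/4\pi\le\epsilon_c$ and $d(r^2)/dt=2y^2/(\eta+4\pi P)$. Therefore, as $t\to0$, every star has $\eta\to\eta_0=4\pi\epsilon_c/3$ and $\xi\to2/(\eta_0+4\pi P_c)$.

At this point the Jacobian of Eq. (7) is triangular, with eigenvalues $-1$ and $-3/2$. If a matrix $A(t)$ stays close enough to this Jacobian, the propagator of $t\dot Y=A(t)Y$ obeys
$$\|\Phi(t,t')\|\le C\,(t'/t)^{1/2},\qquad t'\le t .\tag{8}$$

**Lemma 1.**

(a) Each EOS has exactly one star for each $P_c>0$, and $M\to0$ as $P_c\to0$. The stars converge if $P_c$ converges and $\epsilon(P)$ converges at continuity points, with $\epsilon_0$ bounded away from zero.

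(b) Along a segment $P+\tau\,\delta P$ in $\mathcal C$, at fixed $\mu_c$, the star has a right derivative at $\tau=0$. Near the center it satisfies $\delta r=O(r)$ and $\delta m=O(m)$.

(c) Every solution $(V_r,V_m)$ of the adjoint of the linearized Eq. (6) has $rV_r\to0$ and $mV_m\to0$ at the center.

*Proof.* (a) The difference of two solutions of Eq. (7) is bounded and solves a linear system to which Eq. (8) applies for small $t$. Letting $t'\to0$ shows that it vanishes.

For convergent data, the functions $m(r),P(r)$ of stars with $u\le4/9$ are uniformly Lipschitz, so a subsequence converges uniformly. The limiting pressure is strictly decreasing by Eq. (5). Thus the densities converge at almost every $r$, and the limit solves Eq. (4).

Approximation by smooth EOSs now gives existence, and $u\le4/9$, in general. Uniqueness gives convergence of the whole sequence. Equation (5) gives $R,M\to0$ as $P_c\to0$.

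(b) The convergence of $X_\tau$ as $t\to0$ is uniform in $\tau$. The quotient $Y=(X_\tau-X)/\tau$ solves $t\dot Y=A_\tau Y+g_\tau$, with $g_\tau$ uniformly bounded. By Eq. (8), for small $t$ and $\tau$,
$$Y(t)=\int_0^t\Phi_\tau(t,t')\,g_\tau(t')\,\frac{dt'}{t'} .$$
Dominated convergence gives a bounded limit as $\tau\to0$.

(c) In the variables $X$, the adjoint covector at $t'$ is its value at a fixed $t$ multiplied by $\Phi(t,t')$. It tends to zero by Eq. (8). The claim follows because $(\delta r/r,\delta m/m)$ and $\delta X$ are related by a bounded matrix with bounded inverse. ∎

### B. Comparison of two EOSs

Lowering $\epsilon(P)$ raises the factor $1+P/\epsilon$ in $|dP/dm|$, which obstructs a direct comparison of pressures. We remove this factor by introducing
$$Z=\frac1{4\pi Py}-F(m,r),\qquad F=\int_{3m}^r\frac{r'\,dr'}{(1-2m/r')^{3/2}} .\tag{9}$$
At fixed $m$, the pressure $P=1/[4\pi y(Z+F)]$ is strictly decreasing in both $r$ and $Z$. Along a star $|F|\le24r^2$, so $Z$ starts at $1/(4\pi P_c)$ and diverges at the surface. More precisely, Eq. (4) gives
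$$\lim_{m\to M}(M-m)Z=\frac{R^4}{M}\sqrt{1-2M/R}.\tag{10}$$

Equation (4) also gives
$$\frac{d}{dr}\frac{1}{4\pi Py}=\frac{r\,[e(u+2p)+p^2]}{p^2y^3}.$$
The last term is $\partial_rF$, and therefore
$$\frac{d(r^3)}{dm}=\frac3{4\pi\epsilon},\qquad \frac{dZ}{dm}=\Psi(m,r,Z)\equiv\frac{r(u+2p)}{p^2y^3}-\partial_mF .\tag{11}$$
The function $\Psi$ does not depend on the EOS.

At fixed $m$ and $Z$,
$$r\partial_ru=-u,\quad r\partial_ry=\frac uy,\quad r\partial_rp=2p-\frac{p(u+p)}{y^2},\quad \partial_r\partial_mF=\frac3{y^5}.$$
Substitution yields
$$\partial_r\Psi=-\frac{u(4-7u)+2p(1-u)+p^2}{p^2y^5}<0,\qquad \partial_Z\Psi=\frac{2(u+p)}{rpy^2}.\tag{12}$$
The inequality holds in the whole domain $0<u<1/2$, $p>0$.

**Theorem 1.** Consider a star of an EOS $\epsilon_2$, with central pressure $P_c$, mass $M$ and radius $R$. Let $\epsilon_1\le\epsilon_2$ on $(0,P_c)$. Write $M_1(\Pi)$ and $R_1(\Pi)$ for the star of $\epsilon_1$ with central pressure $\Pi$.

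(i) Suppose that $\Pi_0\le P_c$ and that $M_1(\Pi)\le M$ for all $\Pi\le\Pi_0$. Then each of these stars satisfies
$$r_1(m)\ge r_2(m),\qquad P_1(m)\le P_2(m)\qquad(0<m<M_1).$$
If in addition $\Pi<P_c$ and $M_1(\Pi)=M$, then $R_1(\Pi)>R$.

(ii) Unless $\epsilon_1=\epsilon_2$ almost everywhere on $(0,P_c)$, there is a $\Pi<P_c$ with $M_1(\Pi)>M$.

In particular, $\epsilon_1$ has a star of mass $M$ and radius at least $R$.

*Proof.* (i) Put $\Delta Z=Z_1-Z_2$. Call $\Pi$ *ordered* if $r_1\ge r_2$ and $\Delta Z\ge0$ on $(0,M_1)$. Then $P_1\le P_2$, so $\epsilon_1(P_1)\le\epsilon_2(P_2)$ and $r_1^3-r_2^3$ is nondecreasing. For $\Pi<P_c$ we make three observations.

First, $\Delta Z>0$ on $(0,M_1)$ implies that $\Pi$ is ordered. Indeed, $P_1<P_2$ initially, and $r_1\ge r_2$ as long as this lasts. At a first point with $P_1=P_2$ we would have $r_1\ge r_2$ and $Z_1>Z_2$, which is impossible.

Second, an ordered $\Pi$ has $\Delta Z>0$ on $[0,M_1)$. At a zero $m_*$ the derivative of $\Delta Z$ would vanish, so $r_1(m_*)=r_2(m_*)$ by Eq. (12). Monotonicity then gives $r_1=r_2$ on $(0,m_*]$. Thus $Z_1$ and $Z_2$ solve the same scalar equation there and coincide, contradicting $\Pi<P_c$.

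Third, an ordered $\Pi$ with $M_1=M$ has $R_1>R$. Otherwise $r_1\equiv r_2$ and the density profiles agree. Integrating Eq. (4) inward from the surface would give $\Pi=P_c$.

Now let $\Pi$ range over $(0,\Pi_0)$. Small $\Pi$ are ordered, because $M_1$ is small and $Z_1$ is uniformly large. The ordered set is closed by Lemma 1.

To see that it is open, let $\Pi$ be ordered and fix $m_*$ slightly below $M_1(\Pi)$. For nearby $\Pi'$, the inequality $\Delta Z>0$ persists on $[0,m_*]$. For the remaining layer there are two cases.

- If $M_1(\Pi)<M$, then $Z_2$ is bounded in this layer. Since $P_1$ is small there, $Z_1$ is as large as we wish.
- If $M_1(\Pi)=M$, choose $m_*$ with $r_1(m_*)>R$. For nearby $\Pi'$ we have $r_1>r_2$ throughout the layer. By Eq. (12), $\Delta Z$ would stay negative after any zero. But it is positive near the surface. This follows from $Z_1\to\infty$ if $M_1(\Pi')<M$, and from Eq. (10) if $M_1(\Pi')=M$.

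By the first observation, $\Pi'$ is ordered. Hence all $\Pi<\Pi_0$ are ordered, and so is $\Pi_0$ by continuity.

(ii) If no such $\Pi$ exists, part (i) shows that $\Pi=P_c$ is ordered. Then $\Delta Z(0)=0$, and Eq. (12) gives
$$\frac{d\Delta Z}{dm}\le\Psi(m,r_2,Z_1)-\Psi(m,r_2,Z_2)\le L(m)\,\Delta Z .$$
Here $L$ is locally bounded and is $O(m^{-1/3})$ at the center. Gronwall's inequality gives $\Delta Z\equiv0$, and Eq. (12) then gives $r_1\equiv r_2$. The two stars coincide, and so do their EOSs below $P_c$. ∎

## IV. The extremal crossover and the structure of hybrid stars

Two distinct members of $\mathcal C$ are never ordered, since $\int_{P_H}^{P_Q}dP/(\epsilon+P)=\ln(\mu_Q/\mu_H)$ is the same for both. Theorem 1 alone therefore cannot select the best interpolation. We use it to control the response of a star to a change of $P(\mu)$.

**Theorem 2.** For every star of every EOS in $\mathcal C$, some $P_\sigma$ has a star with the same mass, a radius at least as large, and a central chemical potential no larger. Consequently,
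$$\sup_{\text{smooth crossovers}}M_{\max}=\sup_{\mathcal C}M_{\max}=\sup_{\sigma_H\le\sigma\le\bar\sigma}M_{\max}[P_\sigma].\tag{13}$$
Moreover, fix any $\bar\mu$. The EOS of each heaviest star with $\mu_c\le\bar\mu$ agrees with some $P_\sigma$ throughout that star.

The proof occupies the rest of this section. Let $f$ be one of the functions
$$f=M,\qquad f=R-\Lambda(M-M_0)^2\quad(\Lambda>0).\tag{14}$$
By compactness and Lemma 1, $f$ attains a maximum over all stars of $\mathcal C$ with $\mu_c\le\bar\mu$, if the trivial star is included. We show that every maximizer belongs to the family (3). Only nontrivial stars need be considered.

### A. The sign of the radial response

Call a star a *record star* if no star of the same EOS with lower central pressure is heavier. Every maximizer of $f$ is a record star. For $f=M$ this is immediate. For the other choice, suppose it fails. The first star of the sequence with the same mass then has a larger radius, by Theorem 1(i) with $\epsilon_1=\epsilon_2$, and hence a larger $f$.

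Write the linearization of Eq. (6) as $\dot J=aJ$, with $J=(J_r,J_m)$. By inspection, $a_{21}=\partial\dot m/\partial r$ is positive and locally bounded away from zero. Let $V=(V_r,V_m)$ solve
$$\dot V=-Va,\qquad V(T)=(\partial_Rf,\ \partial_Mf).$$
Adjoint variables were also used in Refs. [5, 8]. Here the signs we need can be found analytically.

**Lemma 2.** Consider a record star for which lowering the central pressure does not increase $f$. Then $V_r>0$ on $(0,T)$.

*Proof.* Compare it, at equal $\mu$, with the stars of central pressure $\Pi\uparrow P_c$. Theorem 1(i) gives $m-m_\Pi\ge0$. Divide $(r-r_\Pi,\ m-m_\Pi)$ by its norm at the surface, which is nonzero by uniqueness for Eq. (6).

A subsequence converges on compact subsets of $(0,T]$ to a nonzero solution $J$ with $J_m\ge0$. At an interior zero of $J_m$ we would have $J_r\ne0$, and $J_m$ would change sign because $a_{21}>0$. Hence $J_m>0$ on $(0,T)$.

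The product $\kappa=V\cdot J$ is constant. Evaluating it at $T$ gives $\kappa\ge0$ by hypothesis. Eliminating $V_m$, we obtain
$$\dot V_r=\Big(a_{21}\frac{J_r}{J_m}-a_{11}\Big)V_r-\frac{a_{21}\kappa}{J_m}.$$
If $V_r\le0$ at an interior point, it therefore stays nonpositive up to $T$. This contradicts $V_r(T)=1$ for the second choice of $f$. For $f=M$ we have $V(T)=(0,1)$, so $\dot V_r<0$ near $T$. Then $V_r>0$ just inside the surface, again a contradiction. ∎

### B. The response to a change of $P(\mu)$

We next eliminate $\epsilon$ from the structure equations. Define
$$x=\ln r,\qquad z=\frac{u+p}{y},\qquad W=y+z=\frac{1-u+p}{y}.$$
Equation (6) and $\dot P=-(\epsilon+P)$ give
$$\dot y=\frac{u-e}{z},\qquad z\dot z=e-u+2p-z^2 .\tag{15}$$
The density cancels in the sum $\dot y+\dot z$, leaving
$$\dot x=\frac Wz-1,\qquad \dot W=\frac{W^2-1}{z}-2z,\qquad z^2=W^2-1-8\pi r^2P(t).\tag{16}$$

Let $(\alpha,\beta)$ be the adjoint solution $V$ expressed in the variables $(x,W)$. Differentiating the definition of $W$ gives
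$$\alpha\,\delta x+\beta\,\delta W=V_r\delta r+V_m\delta m+\frac{4\pi r^2\beta}{y}\,\delta P,\tag{17}$$
where
$$V_m=\frac{\beta z}{ry^2},\qquad rV_r=\alpha+\beta\Big(\frac{2p}{y}-\frac{uz}{y^2}\Big).\tag{18}$$
Put $K=W^2-1+2z^2=2p+3z^2$ and $N=\alpha W+\beta K$. The adjoint of Eq. (16) is
$$\dot\alpha=-\frac{2pN}{z^3},\qquad \dot\beta=-\frac{\alpha+2W\beta}{z}+\frac{WN}{z^3}.\tag{19}$$

A variation of the EOS contributes $4\pi r^2N\,\delta P/z^3$ to the $t$ derivative of $\alpha\,\delta x+\beta\,\delta W$. Within $\mathcal C$, $\delta P$ vanishes at the surface. At fixed $\mu_c$ we thus have, for every $t_0>0$,
$$\delta f=\Big[V_r\delta r+V_m\delta m+\frac{4\pi r^2\beta}{y}\delta P\Big]_{t_0}+\int_{t_0}^T\frac{4\pi r^2N}{z^3}\,\delta P\,dt .\tag{20}$$

**Lemma 3.** Suppose $V_r>0$ on $(0,T)$, and let $s_c=\mu_c^\gamma$. There is an $s_\times\in[s_0,s_c]$ such that $N>0$ for $s_0<s<s_\times$, while $N<0$ and $\beta<0$ for $s_\times<s<s_c$.

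*Proof.* Equation (18) gives
$$N=WrV_r+\beta\,\Gamma,\qquad \Gamma=\frac{z(3u+p)}{y}+\frac{uzW}{y^2}>0 .\tag{21}$$
Thus $N\le0$ implies $\beta<0$.

At a zero of $N$ we have
$$\alpha=-\frac{\beta K}{W},\qquad \dot\alpha=0,\qquad \dot\beta=\frac{\beta}{z}\Big(\frac KW-2W\Big).$$
Using $\dot W=(K-4z^2)/z$ and $\dot K=2W\dot W+4z\dot z$, we find
$$\dot N=4\beta\Big(\frac{Kz}{W}-2Wz+z\dot z\Big).$$
Equation (15) and the identity $Wz=u+p+z^2$ reduce this to
$$\dot N=-4\beta\Big[(3u-e)+\frac{z(3u+p)}{W}\Big]>0,\tag{22}$$
because $e\le3u$. At a density jump, Eq. (22) holds for both one-sided derivatives.

Every zero is therefore a crossing from negative to positive in the outward direction, so there is at most one. If there is none, take $s_\times=s_c$ or $s_\times=s_0$ according to the sign of $N$. ∎

### C. Proof of Theorem 2

Let $P$ be the EOS of a maximizer of $f$, and let $\hat s$ be the point of $[s_H,s_Q]$ nearest to $s_\times$. Let $\sigma$ be the slope of the chord of $P$ from $s_H$ to $\hat s$, with $\sigma=\sigma_H$ if $\hat s=s_H$. Then $\sigma\in[\sigma_H,\bar\sigma]$.

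By convexity, $P$ lies below this chord before $\hat s$ and above its extension after $\hat s$. It also lies above $\ell_Q$ in the window. Hence $\delta P=P_\sigma-P$ is nonnegative for $s\le\hat s$, nonpositive for $s\ge\hat s$, and zero outside the window. Lemma 3 gives
$$N\,\delta P\ge0\quad\text{throughout the star}.\tag{23}$$

Now let $t_0\to0$ in Eq. (20). The first two boundary terms vanish by Lemma 1(b,c). For the third there are two cases.

- If $s_\times<s_c$, then $\beta<0$ and $\delta P\le0$ near the center, so the term is nonnegative.
- If $s_\times=s_c$, then $\delta P(s_c)=0$ and $\delta P=O(t)$. The term equals $4\pi r^3yV_m\,\delta P/z$. Since $z$ is of order $t$ and $m$ is of order $r^3$, it is $O(mV_m)$ and tends to zero.

The EOSs $P+\tau\,\delta P$ with $0\le\tau\le1$ belong to $\mathcal C$. Maximality therefore gives
$$0\ge\delta f\ge\int_0^T\frac{4\pi r^2N}{z^3}\,\delta P\,dt\ge0 .$$
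Since $N$ has at most one interior zero, $\delta P=0$ throughout the star. Every maximizer is thus a star of some $P_\sigma$. With $f=M$, this is the last assertion of the theorem.

Next take any star of $\mathcal C$, with mass $M_0$, radius $R_0$ and central chemical potential $\bar\mu$. For each $\Lambda$, a maximizer of the second function in Eq. (14) is a star of the family (3) with
$$R_\Lambda-\Lambda(M_\Lambda-M_0)^2\ge R_0 .$$
The radii are bounded by Eq. (5), so $M_\Lambda\to M_0$ as $\Lambda\to\infty$. A convergent subsequence of the parameters $(\sigma,\mu_c)$ gives a star of mass $M_0$, radius at least $R_0$, and $\mu_c\le\bar\mu$.

Finally, smooth crossovers are dense in $\mathcal C$. By Lemma 1, every star of $P_\sigma$ is a limit of their stars. This proves Eq. (13). ∎

## V. Massive hybrid stars with a soft quark EOS

### A. When the quark EOS limits the mass

Continue the hadronic EOS along $\ell_H$ to all pressures, as in Ref. [5]. Suppose that this EOS attains its maximum mass $M_{\rm RR}$, first at central pressure $P_*$.

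**Corollary 1.** If the quark EOS obeys $c_s\le v$, no star of $\mathcal C$ is heavier than $M_{\rm RR}$. This mass is attained in $\mathcal C$ if and only if $P_t\ge P_*$.

*Proof.* We have $\epsilon=(\gamma-1)P+\gamma(s\,dP/ds-P)$. The last bracket is nondecreasing for a convex $P(s)$ and constant on $\ell_H$. So the continued EOS has the lowest $\epsilon(P)$, and Theorem 1 gives the bound.

If $P_t\ge P_*$, then $P_{\sigma_H}$ attains it. Conversely, by Theorem 1(ii), a star of mass $M_{\rm RR}$ must follow the continued EOS up to its center, so $P_c\ge P_*$. No member of $\mathcal C$ can follow $\ell_H$ beyond $P_t$, because $P\ge\ell_Q$ for $s\ge s_H$. ∎

For $v=1$ the intersection lies at
$$\mu_t^2=\frac{(\epsilon_Q-P_Q)-(\epsilon_H-P_H)}{n_Q/\mu_Q-n_H/\mu_H}.\tag{24}$$
The quark EOS enters the criterion only through this number, and its sound speed does not appear.

Both cases are physically relevant. For the perturbative QCD band, Ref. [8] quotes transition chemical potentials from about 1.94 to 2.28 GeV, compared with a central value of about 2.09 GeV at maximum mass.

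### B. The maximally stiff interpolation need not be optimal

**Corollary 2.** There are hadronic and quark EOSs for which $M_{\max}[P_\sigma]>M_{\max}[P_{\sigma_H}]$ for some $\sigma>\sigma_H$.

*Proof.* Take the hadronic EOS $P=\sigma_H(s-s_0)$. For the quark EOS take the line of fixed slope $\sigma_Q>\sigma_H$ that meets it at $s_t$. Put $s_H=(s_0+s_t)/2$, fix $s_Q$, and let $s_t$ approach $s_0$. By Lemma 1, $M_{\max}[P_{\sigma_H}]$ stays above some $M_0>0$.

Consider the record stars of $P_{\sigma_H}$ with $M\ge M_0$, and take $f=M$. In the outer layer $s\le2s_t-s_0$, the right sides of Eq. (6) and their derivatives in $(r,m)$ are uniformly bounded. The thickness of this layer in $t$ tends to zero. For $s_t$ close enough to $s_0$, we thus have $V_m\ge1/2$ there. Lemma 2 and Eqs. (18) and (21) give a uniform positive lower bound on $N$ in the layer.

Fix such an $s_t$, and take $\sigma$ slightly above $\sigma_H$. Then $\delta P=P_\sigma-P_{\sigma_H}$ is nonnegative, nonzero and supported in the layer. The perturbation $\tau\,\delta P$ leaves the deeper part of each star unchanged. By Eq. (20), it raises all these masses by at least $c_1\tau-c_2\tau^2$, with common constants $c_1>0$ and $c_2$.

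The masses of these record stars have supremum $M_{\max}[P_{\sigma_H}]$, so the maximum mass increases strictly for small $\tau$. Equation (13) completes the proof. ∎

A first-order transition at the lowest allowed density can thus raise the maximum mass, because it postpones the second transition to a higher pressure.

### C. The DSE quark EOS

Let $v=1$, let the hadronic EOS be causal, and put $\epsilon_s=\epsilon_H-P_H$. We use one published numerical result [14]: the EOS $\epsilon=P+\epsilon_s$ has a star with $P_c=2.034\,\epsilon_s$ and mass
$$M_s=4.09M_\odot\Big(\frac{150\ {\rm MeV\,fm^{-3}}}{\epsilon_s}\Big)^{1/2}.\tag{25}$$

Suppose that
$$\epsilon_Q\ge3P_Q,\qquad \mu_Q\ge3.2\,\mu_H,\qquad P_Q>\ell_H(s_Q).\tag{26}$$
Along $\ell_H$ we have $s\propto2P+\epsilon_s$, so the pressure $2.034\,\epsilon_s$ is reached at $s\le5.07s_H<s_Q/2$. For $s\le s_Q/2$ we have $\ell_Q\le(3P_Q-\epsilon_Q)/4\le0$. Hence Eq. (1) holds and $P_t>2.034\,\epsilon_s$.

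Causality of the hadronic EOS shows that $P_{\sigma_H}$ has $\epsilon\le P+\epsilon_s$ below $P_t$. By Theorems 1 and 2, the supremum in Eq. (13) is at least $M_s$.

In the model of Ref. [3], the density of one flavor is
$$\rho(\mu_f)=\frac1{\pi^2}\sum_{k=1}^3w_k\,\theta(\mu_f-a_k)\Big[(\mu_f^2-a_k^2)\Big(1+\frac{b_k^2}{\mu_f^2}\Big)\Big]^{3/2}.$$
Here $a_k$ and $b_k$ are the moduli of the real and imaginary parts of the pole masses, and $w_k$ is twice the real part of the residue. The published parameters all have $w_k>0$ and $a_k>b_k$. For the light quarks, $w_1=0.616$ and $a_1=0.285$ GeV. The pressure is the sum of $\int\rho\,d\mu_f$ over quarks and electrons, minus $B=(110\ {\rm MeV})^4$.

Each $\rho/\mu_f^3$ is nondecreasing. Each species therefore has pressure at most $\mu_f\rho/4$, which gives $\epsilon\ge3P$.

Take $\mu_Q=3.4$ GeV, the upper edge of the crossover region of Ref. [3]. Since $\mu_Q=\mu_u+2\mu_d$, one light flavor has $\mu_f\ge q=1.133$ GeV. Keep only its first pole and multiply the integrand by $\mu_f/q\le1$. This gives
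$$P_Q\ge\frac{w_1}{\pi^2}\,\frac{(q^2-a_1^2)^{5/2}}{5q}-B>2.2\ {\rm GeV\,fm^{-3}} .$$

Cut any causal hadronic EOS at a point with $n_H\le0.34\ {\rm fm^{-3}}$ and $0.94\le\mu_H\le1.06$ GeV. Then
$$\ell_H(s_Q)<\frac{n_H\mu_Q^2}{2\mu_H}<2.1\ {\rm GeV\,fm^{-3}},\qquad \epsilon_s\le\mu_Hn_H<361\ {\rm MeV\,fm^{-3}}.$$
All the conditions (26) hold, so smooth causal crossovers to this soft quark EOS exist with
$$M_{\max}>2.6M_\odot .$$

For $\epsilon_s=300\ {\rm MeV\,fm^{-3}}$, Eq. (25) gives $2.89M_\odot$, close to the value of Ref. [6], where no quark matter is imposed. These masses exceed the $2.35M_\odot$ of Ref. [3], although the matching differs. We leave the hadronic EOS at or below twice saturation density, while Ref. [3] uses a hyperbolic tangent with a nominal window of 1.4–3.4 GeV.

## VI. Discussion

For given hadronic and quark EOSs, the largest mass and the largest radius at each mass are set by the one-parameter family (3). No interpolating function, parametrization or random ensemble in $\mathcal C$ can exceed them, and smooth crossovers come arbitrarily close to every star of the family. The result holds for any limit on the sound speed and allows any number of phase transitions. If the end points are uncertain, it applies to each allowed pair.

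Theorem 1 gives an analytic proof of the Rhoades–Ruffini principle for an arbitrary envelope, and extends it to any two ordered EOSs. It also clarifies the result of Ref. [3]. A crossover can support more mass than one of its parent EOSs only if its $\epsilon(P)$ falls below that of the parent somewhere. The extra mass comes from the interpolation itself.

Our treatment is limited to static stars of cold isotropic matter in general relativity. The extremal stars are record stars of their sequences, but we have not analyzed their radial oscillations. If the envelope also supports white dwarfs, the radius statement is useful for neutron stars only above the white-dwarf masses. When $P_t<P_*$, finding the best $\sigma$ requires a one-parameter scan of TOV sequences, which we have not carried out. The corresponding problems for the minimum radius and for rotating stars need further study.

## References

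[1] J. Antoniadis *et al.*, Science **340**, 1233232 (2013).

[2] K. Masuda, T. Hatsuda and T. Takatsuka, Astrophys. J. **764**, 12 (2013); arXiv:1212.6803.

[3] T. Zhao, S.-S. Xu, Y. Yan, X.-L. Luo, X.-J. Liu and H.-S. Zong, arXiv:1509.03377.

[4] G. Baym, S. Furusawa, T. Hatsuda, T. Kojo and H. Togashi, Astrophys. J. **885**, 42 (2019).

[5] C. E. Rhoades and R. Ruffini, Phys. Rev. Lett. **32**, 324 (1974).

[6] V. Kalogera and G. Baym, Astrophys. J. Lett. **470**, L61 (1996).

[7] J. B. Hartle, Phys. Rep. **46**, 201 (1978).

[8] B. Sun and J. M. Lattimer, arXiv:2612.43228.

[9] O. Komoltsev and A. Kurkela, Phys. Rev. Lett. **128**, 202701 (2022).

[10] D. Zhou, arXiv:2307.11125.

[11] A. Kurkela and T. Malik, arXiv:2606.25186.

[12] H. A. Buchdahl, Phys. Rev. **116**, 1027 (1959); A. D. Rendall and B. G. Schmidt, Class. Quantum Grav. **8**, 985 (1991); T. W. Baumgarte and A. D. Rendall, Class. Quantum Grav. **10**, 327 (1993).

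[13] L. Lindblom, Astrophys. J. **398**, 569 (1992).

[14] J. M. Lattimer and M. Prakash, arXiv:1012.3208; J. M. Lattimer, Annu. Rev. Nucl. Part. Sci. **62**, 485 (2012).
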